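\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[capitalize]{cleveref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\bq}{\mathbf{q}}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\title{Varieties of anomaly-free direct sums in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study the anomaly-free representations of an arbitrary gauge Lie algebra that are direct sums of a fixed number $m$ of irreducible ones. For $\su_n$, classes of these are rational points in a region of a projective hypersurface of degree $n(n-1)/2+3$. We show that the region is diffeomorphic to $\R^{m(n-1)-2}$ for all $m$, and that the chiral representations are dense in it for every $n\geq3$ once $m$ exceeds an explicit bound of size $4n\log n+O(n)$. They remain dense if we forbid any proper subrepresentation to be anomaly-free. We extend both results to semisimple algebras and the density of chiral representations to algebras with abelian summands; for that of the Standard Model, $m\geq45$ suffices. We also show that, when counted by their Dynkin labels, almost all anomaly-free representations of $\su_n$ are chiral if $n\geq10$ or $m\geq n+6$.}

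\begin{document}
\maketitle
\flushbottom

\section{Introduction}
The fermions that we observe carry a representation of the gauge Lie algebra that is chiral, anomaly-free and reducible. Anyone hoping to extend the Standard Model would like to know how much freedom these properties leave. Given a Lie algebra $\mathfrak g$ and a number $m$, how plentiful are the chiral anomaly-free representations with exactly $m$ irreducible summands?

For $m=1$, Gripaios and Le Nguyen Nguyen \cite{GN1} gave a complete answer. The problem reduces to $\su_n$, whose anomaly-free irreducible representations (`irreps') fall into classes labelled by rational points on a cubic hypersurface. These points are dense in a region diffeomorphic to $\R^{n-3}$, and for $n\geq5$ the non-chiral ones occupy only a subregion of lower dimension. The authors expected the same qualitative picture for $m>1$, but their tool, the method of secants, needs a cubic. For a direct sum, the equation has degree $d=n(n-1)/2+3$.

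Later work has dealt with other cases in which the equations are cubic. Tensor products of irreps are treated in Ref.~\cite{GN2}. One or two $\mathfrak u_1$ summands are treated in Refs.~\cite{GN3,GN4}, which build on Refs.~\cite{CDF,AGT} and take an anomaly-free representation of the semisimple summand as given. It has also long been known that any set of fermions can be completed to a chiral anomaly-free one \cite{BDS}, but that construction does not keep $m$ fixed. To our knowledge, density for direct sums has not been established.

General results of number theory do have something to say, at a price. Birch's theorem on forms in many variables \cite{Birch} (see Refs.~\cite{BP,DW} for refinements) applies to our hypersurface when $m>(d-1)2^{d-1}$, which for $\su_5$ means $m>49\,152$. One can do better by rescaling each summand separately. This produces a diagonal form of degree $d$, for which the methods of Waring's problem \cite{Vaughan} call for a number of summands of order $d\log d$, that is, $n^2\log n$.

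Here we prove density for every $n\geq3$ and every
\begin{equation}
m\geq 2n+5+2\lceil 2(n+2)\log(n+2)\rceil, \label{eq:sun}
\end{equation}
where the logarithm is natural. This is $45$ for $\su_3$ and $71$ for $\su_5$. A heuristic count suggests that density cannot set in before $m\approx n/2$, so we expect \cref{eq:sun} to be within a factor of order $\log n$ of the truth. The representations that we find are not assembled from smaller solutions, since no proper subrepresentation of them is anomaly-free. The region that they fill is diffeomorphic to $\R^{m(n-1)-2}$. Density holds for $\su_3$ and $\su_4$, which have no chiral anomaly-free irreps, and a version of it holds for every gauge Lie algebra.

Two features of Weyl's dimension formula make this possible. Although the anomaly has degree $d$, it has degree only $n+2$ in the first Dynkin label. Moreover, it vanishes on a wall of the Weyl chamber, which removes all obstructions from congruences. We exploit these using the circle method of Hardy and Littlewood, together with `diminishing ranges' in the $p$-adic form that goes back to Davenport and Karatsuba \cite{Davenport,Karatsuba,Vaughan}. Those techniques are classical. We adapt them by giving the summands successively smaller denominators, which leaves us free to put each summand wherever we like in the chamber.

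Being dense is not the same as being common. Indeed, Ref.~\cite{GN2} showed that, among the anomaly-free irreps of $\su_5$ with bounded labels, the chiral ones are rare. We close our results with an elementary argument showing that the opposite is true as soon as $n\geq10$ or $m\geq n+6$.

\section{Direct sums and anomaly cancellation}\label{sec:anom}
Let $\mathfrak g$ be the sum of $J$ compact simple Lie algebras, of total rank $\nu$, and $K$ copies of $\mathfrak u_1$. We consider only local anomalies. Suppose that $R$ of the simple summands are of the form $\su_{n_i}$ with $n_i\geq3$ (counting $\mathfrak{so}_6$ as $\su_4$). The other simple summands have no cubic anomaly.

Following Ref.~\cite{GN1}, we label an irrep of the semisimple part by the vector $\bq$ of its Dynkin labels, each increased by one. The labels are thus the integer points of the open chamber $\mathcal C=\R_{>0}^\nu$. The dimension $D(\bq)$ is a homogeneous polynomial, with one linear factor for each positive root. For a summand $\su_n$ with labels $q_1,\dots,q_{n-1}$, define
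\begin{equation}
\sigma_j=-\sum_{l<j}l\,q_l+\sum_{l\geq j}(n-l)q_l,\qquad c=\sum_{j=1}^n\sigma_j^3, \label{eq:sigma}
\end{equation}
so that $\sum_j\sigma_j=0$ and $\sigma_j-\sigma_{j+1}=nq_j$. Up to a constant, the anomaly of the $i$-th such summand is \cite{BG,Okubo}
\begin{equation}
A_i(\bq)=D(\bq)\,c_i(\bq).
\end{equation}
We collect these in a vector $A=(A_1,\dots,A_R)$ and write $d$ for their common degree. The semisimple anomalies of a direct sum of irreps $\bq_1,\dots,\bq_m$ cancel if and only if
\begin{equation}
\sum_{\alpha=1}^m A(\bq_\alpha)=0. \label{eq:main}
\end{equation}

If $K>0$, each irrep also has a charge vector $y_\alpha\in\Z^K$. Write $D_\alpha=D(\bq_\alpha)$, and let $C_{j\alpha}$ be the squared length of the shifted highest weight $\bq_\alpha$ in the $j$-th simple summand, a rational quadratic form in the labels. The gravitational, mixed and abelian anomalies cancel if and only if
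\begin{equation}
\sum_\alpha D_\alpha y_\alpha=0,\qquad \sum_\alpha D_\alpha C_{j\alpha}y_\alpha=0\quad(1\leq j\leq J),\qquad \sum_\alpha D_\alpha\, y_\alpha^{\otimes3}=0. \label{eq:abelian}
\end{equation}
The quadratic Casimir differs from $C_{j\alpha}$ by a constant, which drops out thanks to the first equation. The last equation has $W=\binom{K+2}{3}$ components.

A representation is \emph{chiral} if it is not isomorphic to its dual. Duality reverses the labels of each $\su_n$ and changes the signs of the $c_i$ and of the charges. We call an anomaly-free representation \emph{minimal} if no proper non-zero subrepresentation is anomaly-free. A non-chiral representation is a sum of self-dual irreps and dual pairs, each of which is anomaly-free. So a minimal representation with $m\geq3$ is chiral, and indeed has no vector-like part at all.

\section{The geometric picture}\label{sec:geom}
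\Cref{eq:main,eq:abelian} are homogeneous in the labels and, separately, in the charges. A rational solution with positive labels therefore yields infinitely many anomaly-free representations on clearing denominators. These are all chiral or all non-chiral, and likewise for minimality.

For semisimple $\mathfrak g$, \cref{eq:main} defines a projective variety. Let $Y_m$ be its set of real solutions in $\mathcal C^m$. We define:
\begin{enumerate}
\item the \emph{ordered} region, which is the image $Y_m/\R_{>0}$ of $Y_m$ in $\R P^{m\nu-1}$;
\item the \emph{minimal} region, which is the part of it where $\sum_{\alpha\in I}A(\bq_\alpha)\neq0$ for every non-empty proper subset $I$ of $\{1,\dots,m\}$.
\end{enumerate}
For $\su_n$ and $m=1$, the first of these is the ordered region of Ref.~\cite{GN1}. In general, its rational points correspond to the scaling classes of anomaly-free representations with a chosen numbering of the summands.

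When there are charges, the real solutions can be singular (for example, where all charges vanish), so we also define:
\begin{enumerate}[resume]
\item the \emph{regular} region, consisting of the real solutions of \cref{eq:main,eq:abelian} with positive labels at which the $K(J+1)+W$ equations \eqref{eq:abelian} have independent gradients with respect to the charges.
\end{enumerate}
Throughout, `dense' refers to the euclidean topology.

\section{The case of $\su_3$}
Before giving proofs, we describe the idea in the simplest case. For $\su_3$,
\begin{equation}
A(q_1,q_2)=\tfrac32\,q_1q_2(q_1+q_2)(q_1-q_2)(2q_1+q_2)(q_1+2q_2). \label{eq:su3}
\end{equation}
Given a real solution of \cref{eq:main}, we freeze the label $q_2$ of each summand at a nearby rational value and call the other label $t_\alpha$. After clearing denominators in the coefficients, we must solve
\begin{equation}
f_1(t_1)+\dots+f_m(t_m)=0,
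\end{equation}
where each $f_\alpha$ is an integer quintic with a simple root at $t=0$, and each $t_\alpha$ must be rational and close to a prescribed value.

The circle method works best if some of the summands can already produce a large set of distinct totals. In Waring's problem, one arranges this by taking the variables successively smaller. We cannot do that, because the sizes of the $t_\alpha$ are prescribed, but their denominators are at our disposal. Take $X$ to be a large power of a suitable prime $p$, and give $t_1,t_2,\dots$ the denominators $X^{1/5},X^{4/25},\dots$. Then $Xf_1(t_1)$ is an integer, while all later terms $Xf_\alpha(t_\alpha)$ are multiples of $X^{1/5}$. With a mild restriction on the numerators, the total modulo $X^{1/5}$ determines $t_1$. Having removed that term, we can read off $t_2$ in the same way, and so on.

We call such a sequence of summands a \emph{ladder}. A ladder of 17 summands produces at least a constant times $X^{1-(4/5)^{17}}$ distinct integers of size $O(X)$, and the exponent exceeds $24/25$. Two ladders and 11 further summands turn out to be enough for the circle method, giving $m=45$.

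One must still solve the equation modulo powers of small primes. For sums of values of a general polynomial, this can require a number of terms that is exponential in the degree, as Hua showed (see Ref.~\cite{Ford}). Here the root at $t=0$ does the job. It does not correspond to a representation, but a positive rational number can be as close to it as we like in the sense of congruences.

\section{The case of general $\mathfrak g$}
When $R\geq1$, put
\begin{equation}
k=2+\max_i n_i,\qquad s=\lceil 2k\log(kR)\rceil,\qquad m_0=R\,(2k+1+2s),
\end{equation}
and put $m_0=0$ when $R=0$. For $\su_n$, $m_0$ is the right-hand side of \cref{eq:sun}. We shall prove the following theorems.
\begin{enumerate}
\item If $\mathfrak g$ is semisimple with $R\geq1$, then for every $m\geq1$ the ordered region is diffeomorphic to $\R^{m\nu-R-1}$, and the minimal region is open and dense in it.
\item If moreover $m\geq m_0$, then the rational points of the minimal region are dense in the ordered region. In particular, so are the classes of chiral anomaly-free representations.
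\item If $K\geq1$ and $m\geq\max\{m_0,\,W(8W+2J+12)\}$, then the regular region is non-empty and the chiral rational solutions are dense in it.
\item Fix $\mathfrak g=\su_n$ and $m$, with either $n\geq10$ and $m\geq1$, or $n\geq3$ and $m\geq n+6$. Among the anomaly-free representations with $m$ summands and all labels at most $B$, the proportion that are non-chiral is $O(1/B)$.
\end{enumerate}
For $\su_3\oplus\su_2\oplus\mathfrak u_1$, the condition in Theorem 3 is $m\geq\max\{45,24\}$. The case $m=1$ of Theorem 1 for $\su_n$ is due to Ref.~\cite{GN1}; our proof is independent of theirs.

\subsection{Proof of Theorem 1}\label{sec:top}
The idea is to use the anomaly itself as a co-ordinate on the chamber.

\begin{lemma}
There is a diffeomorphism $(A,w,z):\mathcal C\to\R^R\times\R_{>0}\times\R^{\nu-R-1}$, where $w$ is homogeneous of degree $d$ and $z$ is homogeneous of degree zero.
\end{lemma}

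\begin{proof}
Consider first one summand $\su_n$. Its labels are determined by the scale $\sigma_1-\sigma_n>0$ and the ratios $x_j=(\sigma_j-\sigma_n)/(\sigma_1-\sigma_n)$, which satisfy $1=x_1>\dots>x_n=0$. Set $\phi_j=\log[x_j/(1-x_j)]$ for $2\leq j\leq n-1$. Then
\begin{equation}
\tau=-\phi_2\in\R,\qquad \zeta=\big(\log(\phi_j-\phi_{j+1})\big)_{j=2}^{n-2}\in\R^{n-3}
\end{equation}
are global co-ordinates for the ratios, and $\partial_\tau x_j=x_j^2-x_j$ for all $j$.

Let $\bar x$ be the mean of the $x_j$, and put $u_j=x_j-\bar x$ and $\gamma=\sum_ju_j^3$, so that $c=(\sigma_1-\sigma_n)^3\gamma$. We have $\partial_\tau u_j=u_j^2+(2\bar x-1)u_j-\frac1n\sum_lu_l^2$, whence
\begin{equation}
\partial_\tau\gamma=3\Big[\sum_ju_j^4-\frac1n\Big(\sum_ju_j^2\Big)^2\Big]+3(2\bar x-1)\gamma .
\end{equation}
The square bracket is positive by the Cauchy--Schwarz inequality, since three distinct real numbers cannot have equal squares. So $\partial_\tau\gamma>0$ wherever $\gamma=0$. As $\tau\to+\infty$ we have $x\to(1,0,\dots,0)$, where $\gamma>0$, and as $\tau\to-\infty$ we have $x\to(1,\dots,1,0)$, where $\gamma<0$. Hence, for each $\zeta$, $\gamma$ has exactly one zero $\tau_0(\zeta)$, which is simple and depends smoothly on $\zeta$. Replacing the co-ordinate $\tau$ by $\xi=\tau-\tau_0(\zeta)$, we get $c=\xi\kappa$, where $\kappa$ is smooth, positive and homogeneous of degree three.

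Now do this for each $\su_{n_i}$, and put $w_i=D\kappa_i$, so that $A_i=\xi_iw_i$. With all other co-ordinates fixed, the $\log w_i$ are affine functions of the logarithms of the $R$ scales, with matrix $3\delta_{ij}+n_j(n_j-1)/2$. This matrix is invertible. We may therefore trade the scales for the $w_i$, and then trade the $\xi_i$ for the $A_i$. Finally, take $w=w_1$, and let $z$ consist of the $\zeta_i$, the $\log(w_i/w)$ for $i\geq2$, and $\log(q/w^{1/d})$ for each label $q$ of the remaining simple summands.
\end{proof}

In these co-ordinates, \cref{eq:main} is linear. We use it to eliminate $A(\bq_m)$, and fix the overall scale by setting $w(\bq_1)=1$. This identifies the ordered region with
\begin{equation}
\R^{(m-1)R}\times\R_{>0}^{m-1}\times\R^{m(\nu-R-1)}\cong\R^{m\nu-R-1}.
\end{equation}
We could equally have eliminated the anomaly of any other summand. So, for a proper subset $I$ of the summands, the projection $Y_m\to\mathcal C^I$ is an open map, and we conclude that
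\begin{quote}
($*$) a non-zero polynomial in the labels of fewer than $m$ summands is non-zero on a dense open subset of $Y_m$.
\end{quote}
Applying this to each of the polynomials $\sum_{\alpha\in I}A_1(\bq_\alpha)$ finishes the proof. \qed

\subsection{Proof of Theorem 2}
We deduce the theorem from a statement about additive equations.\footnote{For other results on sums of values of polynomials at rational arguments, see Ref.~\cite{IL}.}

\begin{proposition}
Let $3\leq k_1,\dots,k_R\leq k$ and $s=\lceil2k\log(kR)\rceil$. Partition $\{1,\dots,m\}$ into blocks $\mathcal B_1,\dots,\mathcal B_R$, each of size at least $2k+1+2s$, with $i\in\mathcal B_i$. For each $\alpha\in\mathcal B_i$, let $f_\alpha\in\Q[t]^R$ satisfy $f_\alpha(0)=0$, and suppose that its $i$-th component has degree $k_i$ while its other components have lower degree. Put
\begin{equation}
\delta(t)=\det\big(f_1'(t_1),\dots,f_R'(t_R)\big)
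\end{equation}
and suppose that $\delta(0)\neq0$. Then every real solution $t^*$ of $\sum_\alpha f_\alpha(t_\alpha)=0$ with $\delta(t^*)\neq0$ is a limit of rational solutions.
\end{proposition}

\subsubsection{Reduction to the Proposition}
Since $m\geq m_0$, we can partition the summands into such blocks. For $\alpha\in\mathcal B_i$, let $t_\alpha$ be the first $\su_{n_i}$ label of $\bq_\alpha$, and let $f_\alpha$ be $A(\bq_\alpha)$ regarded as a function of that label alone.

Write $n=n_i$. By Weyl's formula, $D$ depends on $t=q_1$ only through the factor
\begin{equation}
t\,(t+q_2)\cdots(t+q_2+\dots+q_{n-1}).
\end{equation}
By \cref{eq:sigma}, $c_i$ is cubic in $t$ with leading coefficient $n(n-1)(n-2)$, while the other $c_j$ do not involve $t$. So $f_\alpha(0)=0$, and the degrees are as required, with $k_i=n_i+2$.

Both $\delta(t)$ and $\delta(0)$ are polynomials in the labels of $\bq_1,\dots,\bq_R$, and neither vanishes identically. For $\delta(t)$, the coefficient of $\prod_it_i^{k_i-1}$ is the determinant of a diagonal matrix with non-zero entries. For $\delta(0)$, the $i$-th column is a positive multiple of $(c_1,\dots,c_R)$ evaluated at $\bq_i$ with $t_i=0$. Choose the $\su_{n_i}$ labels of $\bq_i$ close to $(0,\dots,0,1)$, where $c_i=-n(n-1)(n-2)$, and choose its other labels to be self-dual, so that $c_j=0$ for $j\neq i$. The matrix is then diagonal and invertible.

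By ($*$), the minimal points with $\delta(t)\delta(0)\neq0$ form a dense open subset of $Y_m$. Take a point in it. Move all labels other than the $t_\alpha$ to nearby rational values, and restore \cref{eq:main} by a small change in $t_1,\dots,t_R$, using the implicit function theorem. We are still in the same open set, and the $f_\alpha$ now have rational coefficients. The Proposition supplies rational solutions arbitrarily nearby, which proves Theorem 2.

\subsubsection{Set-up for the Proposition}
Write $e(x)=e^{2\pi ix}$. We need two published estimates, each valid for every $\epsilon>0$ with an implied constant depending only on $\epsilon$ and the degree.
\begin{itemize}
\item (Weyl sums; Theorem 5 of Ref.~\cite{Bourgain}, based on Ref.~\cite{BDG}.) If $g$ is a real polynomial of degree $j\geq3$ whose leading coefficient is within $b^{-2}$ of a reduced fraction $a/b$, then
\begin{equation}
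\sum_{1\leq u\leq N}e(g(u))\ll N^{1+\epsilon}\big(b^{-1}+N^{-1}+bN^{-j}\big)^{1/(j(j-1))}. \label{eq:weyl}
\end{equation}
\item (Hua; Theorem 7.1 of Ref.~\cite{Vaughan}.) If $g\in\Z[u]$ has degree at most $k$ and $g(0)=0$, and no prime divides both $b$ and all coefficients of $g$, then
\begin{equation}
\frac1b\sum_{u\bmod b}e(g(u)/b)\ll b^{-1/k+\epsilon}. \label{eq:hua}
\end{equation}
\end{itemize}

Multiplying the equation by an integer, we may assume that the $f_\alpha$ have integer coefficients. For $\alpha\in\mathcal B_i$, the coefficient of $t^{k_i}$ in $f_\alpha$ is $\lambda_\alpha\mathbf e_i$, where $\lambda_\alpha$ is a non-zero integer and $\mathbf e_i$ is the $i$-th standard basis vector.

In each block we assign $s$ indices to a first ladder and $s$ to a second, numbering each set by \emph{levels} $l=0,\dots,s-1$. The remaining indices are called \emph{free}. We arrange that $1,\dots,R$ are free. Each block has at least $2k+1$ free indices, and we let $r$ be their total number.

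We fix the following data, in this order.
\begin{enumerate}[label=(\roman*)]
\item A number $\ell_0$, depending only on $k$, $R$ and the $\lambda_\alpha$, to be specified in \cref{sec:series}.
\item The integer $\Lambda=\prod_{\ell\leq\ell_0}\ell^{2g_\ell+1}$, where $\ell$ runs over primes and $\ell^{g_\ell}$ exactly divides $\delta(0)$.
\item A prime $p>\ell_0$ dividing none of the $k_i$ and none of the $\lambda_\alpha$.
\item For each free $\alpha$, a smooth function $\omega_\alpha\geq0$ with $\omega_\alpha(t^*_\alpha)>0$, supported in an arbitrarily small neighbourhood of $t_\alpha^*$. We take the supports small enough that $\delta\neq0$ on their product.
\item An arbitrarily small $\eta\in(0,\frac12)$, to be restricted further in \cref{sec:major}.
\end{enumerate}
We then let $X=p^E$, where $E\to\infty$ through multiples of $k^s\prod_ik_i$. Implied constants may depend on the fixed data, but not on $X$.

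\subsubsection{The ladders}
Put $X_l=X^{(1-1/k)^l}$ and $H_l=X_l/X_{l+1}=X_l^{1/k}$. For $l<s$, both $H_l$ and $X_l^{1/k_i}$ are positive integer powers of $p$. For a ladder index $\alpha\in\mathcal B_i$ at level $l$, we take $t_\alpha=v_\alpha/X_l^{1/k_i}$, where $v_\alpha$ is an integer with
\begin{equation}
v_\alpha\equiv1 \pmod p,\qquad v_\alpha\equiv0\pmod\Lambda,\qquad \big|v_\alpha-t_\alpha^*X_l^{1/k_i}\big|\leq\eta H_l. \label{eq:v}
\end{equation}
There are $\gg H_l$ choices of $v_\alpha$, and each gives $|t_\alpha-t^*_\alpha|\leq\eta$. We have
\begin{equation}
Xf_\alpha(t_\alpha)=\frac{X}{X_l}\,\Psi_\alpha(v_\alpha),\qquad \Psi_\alpha(v)=X_l\,f_\alpha\big(v/X_l^{1/k_i}\big).
\end{equation}
The polynomial $\Psi_\alpha$ has integer coefficients and no constant term, and is congruent to $\lambda_\alpha v^{k_i}\mathbf e_i$ modulo $p$. Let $U_1$ be the set of vectors $\sum_\alpha Xf_\alpha(t_\alpha)$, where the sum is over the first ladder in all $R$ blocks, and define $U_2$ similarly. Both sets lie in $\Lambda\Z^R$.

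We claim that different choices of the $v_\alpha$ give different vectors. Suppose that choices $v$ and $v'$ give the same vector and agree at all levels below $l$. Cancel those levels and divide by $X/X_l$. The levels above $l$ contribute multiples of $H_l$, so
\begin{equation}
\sum_{\alpha\text{ at level }l}\big(\Psi_\alpha(v_\alpha)-\Psi_\alpha(v'_\alpha)\big)\equiv0\pmod{H_l}.
\end{equation}
This sum has one term from each block. The term from $\mathcal B_i$ is $v_\alpha-v_\alpha'$ times an integer vector congruent to $k_i\lambda_\alpha\mathbf e_i$ modulo $p$, because $v_\alpha\equiv v'_\alpha\equiv1$. These $R$ vectors form a matrix that is invertible modulo $p$, and hence modulo $H_l$. So $v_\alpha\equiv v'_\alpha\pmod{H_l}$, and \cref{eq:v} forces $v_\alpha=v'_\alpha$. The claim follows by induction on $l$.

Since $(1-1/k)^s\leq e^{-s/k}\leq(kR)^{-2}$, we obtain
\begin{equation}
|U_1|,\,|U_2|\gg\prod_{l<s}H_l^R=(X/X_s)^R\geq X^{R-\mu},\qquad \mu:=\frac1{k^2R}. \label{eq:U}
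\end{equation}

\subsubsection{The minor arcs}
For a free index $\alpha\in\mathcal B_i$, put $Q_\alpha=X^{1/k_i}$ and $\Phi_\alpha(u)=Xf_\alpha(u/Q_\alpha)$. This is again an integer polynomial with leading coefficient $\lambda_\alpha\mathbf e_i$. For $\theta\in(\R/\Z)^R$, define
\begin{equation}
S_\alpha(\theta)=\sum_{u\in\Z}\omega_\alpha(u/Q_\alpha)\,e\big(\theta\cdot\Phi_\alpha(u)\big),\qquad G_j(\theta)=\sum_{h\in U_j}e(\theta\cdot h).
\end{equation}
By orthogonality,
\begin{equation}
\mathcal N=\int_{(\R/\Z)^R}G_1(\theta)G_2(\theta)\prod_{\alpha\text{ free}}S_\alpha(\theta)\,d\theta
\end{equation}
counts rational solutions near $t^*$ with non-negative weights. It is enough to show that $\mathcal N>0$ for large $X$. Write $\mathcal Q=\prod_{\alpha\text{ free}}Q_\alpha$.

Let $P=X^{1/(2kR)}$. The \emph{major arcs} consist of those $\theta$ for which every component has the form
\begin{equation}
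\theta_i=\frac{a_i}{b_i}+\beta_i,\qquad \gcd(a_i,b_i)=1,\qquad 1\leq b_i\leq P,\qquad|\beta_i|\leq\frac P{b_iX}. \label{eq:arcs}
\end{equation}
For large $X$ this form is unique, since $2P^2<X$. The remaining $\theta$ make up the \emph{minor arcs}.

Suppose that $\theta_i$ is not of this form, and let $\alpha\in\mathcal B_i$ be free. The phase in $S_\alpha$ has leading coefficient $\lambda_\alpha\theta_i$. Dirichlet's theorem gives a reduced fraction $a/b$ with
\begin{equation}
b\leq|\lambda_\alpha|X/P,\qquad |b\lambda_\alpha\theta_i-a|\leq P/(|\lambda_\alpha|X).
\end{equation}
We must have $b|\lambda_\alpha|>P$, or else $\theta_i$ would satisfy \cref{eq:arcs}. Thus $P\ll b\ll X/P$. The bound \eqref{eq:weyl} increases with $N$ and is unaffected by shifting the range of summation, so partial summation and $P\leq Q_\alpha$ give
\begin{equation}
S_\alpha(\theta)\ll Q_\alpha X^\epsilon P^{-1/(k(k-1))}.
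\end{equation}
We use this for $2k+1$ free indices in $\mathcal B_i$, and use $S_\alpha\ll Q_\alpha$ for all the others. Now
\begin{equation}
P^{(2k+1)/(k(k-1))}=X^{\mu(2k+1)/(2k-2)},
\end{equation}
so on the minor arcs $\prod_\alpha S_\alpha\ll\mathcal QX^{-\mu'}$ for some $\mu'>\mu$. Since $\int|G_j|^2\,d\theta=|U_j|$, the Cauchy--Schwarz inequality and \cref{eq:U} show that the minor arcs contribute
\begin{equation}
\ll\mathcal QX^{-\mu'}\big(|U_1||U_2|\big)^{1/2}\ll\mathcal Q\,|U_1||U_2|\,X^{-R-(\mu'-\mu)}. \label{eq:minor}
\end{equation}

\subsubsection{The major arcs}\label{sec:major}
Let $\theta$ satisfy \cref{eq:arcs}. Write $\varrho=(a_i/b_i)_i\in(\Q/\Z)^R$ and $\hat b=\prod_ib_i$. Poisson summation in each residue class modulo $\hat b$ gives
\begin{equation}
S_\alpha(\theta)=Q_\alpha\sum_{j\in\Z}\bigg[\frac1{\hat b}\sum_{u\bmod\hat b}e\Big(\varrho\cdot\Phi_\alpha(u)+\frac{ju}{\hat b}\Big)\bigg]\int\omega_\alpha(t)\,e\Big(X\beta\cdot f_\alpha(t)-\frac{jQ_\alpha t}{\hat b}\Big)dt.
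\end{equation}
We have $\hat b\,(1+X|\beta|)\ll P^R=X^{1/(2k)}$ and $Q_\alpha\geq X^{1/k}$. For $j\neq0$, integrating by parts $N$ times therefore bounds the integral by $O\big((|j|X^{1/(2k)})^{-N}\big)$. Only $j=0$ matters, and for every $N$,
\begin{equation}
\prod_{\alpha\text{ free}}S_\alpha(\theta)=\mathcal Q\,T(\varrho)\,I(X\beta)+O(X^{-N}), \label{eq:approx}
\end{equation}
where
\begin{equation}
T(\varrho)=\prod_{\alpha\text{ free}}\frac1{\hat b}\sum_{u\bmod\hat b}e\big(\varrho\cdot\Phi_\alpha(u)\big),\qquad I(\gamma)=\prod_{\alpha\text{ free}}\int\omega_\alpha(t)\,e\big(\gamma\cdot f_\alpha(t)\big)dt.
\end{equation}

Because $\delta\neq0$ on the support of the weights, the map $t\mapsto\sum_{\alpha\text{ free}}f_\alpha(t_\alpha)$ is a submersion there. It pushes the measure $\prod\omega_\alpha(t_\alpha)\,dt_\alpha$ forward to a smooth, compactly supported density $\mathfrak J$ on $\R^R$, which is positive at $z^*=\sum_{\alpha\text{ free}}f_\alpha(t^*_\alpha)$. The function $I$ is the Fourier transform of $\mathfrak J$, so decays rapidly. For $h\in U_1+U_2$ we have $-h/X=z^*+O(\eta)$, and we take $\eta$ small enough that
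\begin{equation}
\mathfrak J(-h/X)\geq\tfrac12\mathfrak J(z^*). \label{eq:J}
\end{equation}

Next consider $T$. For $\alpha\in\mathcal B_i$, the polynomial $\varrho\cdot\Phi_\alpha$ has $\lambda_\alpha a_i/b_i$ as its coefficient of $u^{k_i}$, so the least common denominator of its coefficients is at least $b_i/|\lambda_\alpha|$. Apply \cref{eq:hua} to $2k+1$ free indices in each block, choosing $\epsilon$ so that $(2k+1)(1/k-\epsilon)=2+1/(2k)$. This gives $T(\varrho)\ll\prod_ib_i^{-2-1/(2k)}$, and hence, for any $Z>0$,
\begin{equation}
\sum_{\varrho:\ \max_i b_i>Z}|T(\varrho)|\ll Z^{-1/(2k)}. \label{eq:tail}
\end{equation}
The constant here depends only on $k$, $R$ and the $\lambda_\alpha$. In particular, it does not depend on $p$, $\Lambda$ or $X$.

We now multiply \cref{eq:approx} by $e(\theta\cdot h)$ and integrate, substituting $\gamma=X\beta$. When all $b_i\leq P^{1/2}$, the range $|\gamma_i|\leq P/b_i$ can be extended to $\R^R$ with negligible error. The other $\varrho$ are controlled by \cref{eq:tail}. By Fourier inversion we find, uniformly in $h\in U_1+U_2$,
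\begin{equation}
\int_{\text{major}}e(\theta\cdot h)\prod_{\alpha\text{ free}}S_\alpha(\theta)\,d\theta=\mathcal QX^{-R}\big(\mathfrak S(h)\,\mathfrak J(-h/X)+o(1)\big), \label{eq:majorresult}
\end{equation}
where $\mathfrak S(h)=\sum_{\varrho\in(\Q/\Z)^R}T(\varrho)\,e(\varrho\cdot h)$.

\subsubsection{The singular series}\label{sec:series}
It remains to bound $\mathfrak S(h)$ from below. The series converges absolutely, so the Chinese remainder theorem gives $\mathfrak S(h)=\prod_\ell\chi_\ell$. Here $\chi_\ell$ is the sum over those $\varrho$ whose denominators are powers of the prime $\ell$. By orthogonality,
\begin{equation}
\chi_\ell=\lim_{j\to\infty}\ell^{-j(r-R)}\,\#\Big\{u\in(\Z/\ell^j)^r:\ h+\sum_{\alpha\text{ free}}\Phi_\alpha(u_\alpha)\equiv0\pmod{\ell^j}\Big\}.
\end{equation}
On expanding $\prod_{\ell>\ell_0}\chi_\ell$, every term other than $T(0)=1$ has some $b_i>\ell_0$. By \cref{eq:tail}, we can choose $\ell_0$, depending only on $k$, $R$ and the $\lambda_\alpha$, so that this product is at least $\frac12$. This is the choice promised in (i).

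Now let $\ell\leq\ell_0$ and $g=g_\ell$. As $\ell\neq p$, both $X$ and the $Q_\alpha$ are $\ell$-adic units. So $\det(\Phi_1'(0),\dots,\Phi_R'(0))$ is exactly divisible by $\ell^g$. For each free $\alpha>R$, choose any $u_\alpha$ divisible by $\ell^{2g+1}$. Since $\Lambda$ divides $h$ and the $\Phi_\alpha$ have no constant term, setting $u_1=\dots=u_R=0$ solves the congruence modulo $\ell^{2g+1}$. Hensel's lemma then lets us adjust $u_1,\dots,u_R$ to solve it modulo $\ell^j$ for every $j$. Counting the choices of the other $u_\alpha$ gives $\chi_\ell\geq\ell^{-(2g+1)(r-R)}$. Altogether,
\begin{equation}
\mathfrak S(h)\geq\tfrac12\Lambda^{-(r-R)}.
\end{equation}

Combining this with \cref{eq:J,eq:majorresult} and summing over $U_1\times U_2$, we see that the major arcs contribute $\gg\mathcal Q\,|U_1||U_2|\,X^{-R}$. This exceeds \cref{eq:minor} for large $X$. So $\mathcal N>0$, which proves the Proposition. \qed

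\subsection{Proof of Theorem 3}
Once the labels are fixed, the remaining equations are linear and cubic, and we can afford to use Birch's theorem \cite{Birch}. We need the following consequence of it. Given $W$ rational cubic forms, let $V^*$ be the complex locus on which their Jacobian has rank less than $W$. Suppose that $V^*$ has codimension greater than $8W(W+1)$, and that the forms have a non-singular common zero over every $\Q_\ell$. Then every non-singular real zero is a limit of rational zeros.

Fix rational labels in $Y_m$ for which the $J+1$ vectors $(D_\alpha)_\alpha$ and $(D_\alpha C_{j\alpha})_\alpha$ are independent. Such labels exist. Indeed, the $C_j$ can be rescaled independently, so the minor formed from the first $J+1$ summands is a non-zero polynomial, and we may apply ($*$) and Theorem 2. (If $R=0$, then $Y_m=\mathcal C^m$ and neither is needed.) Let $L\subset\Q^m$ be the subspace orthogonal to these vectors. \Cref{eq:abelian} then amounts to $W$ cubic equations on $L^K$.

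We first bound $V^*$. A point $y$ lies in it only if there is a non-zero cubic form $\Gamma$ on $\C^K$ such that $(D_\alpha\nabla\Gamma(y_\alpha))_\alpha$ belongs to $(L^\perp\otimes\C)^K$. There are $W-1$ parameters in $\Gamma$, up to scale, and $K(J+1)$ in this vector. Given both, each $y_\alpha$ lies in a fibre of the non-constant map $\nabla\Gamma$, which has dimension at most $K-1$. Hence $\dim V^*\leq W-1+K(J+1)+m(K-1)$. Using $K\leq W$, its codimension in $L^K\otimes\C$ is at least
\begin{equation}
m-2K(J+1)-W+1>8W(W+1).
\end{equation}

We next construct local zeros. Choose $v_1,\dots,v_W\in\Z^K$ whose cubes $v_i^{\otimes3}$ form a basis of the symmetric tensors. Split the summands into $W$ groups, each of size at least $2J+12$, and set $y_\alpha=t_\alpha v_i$ in the $i$-th group. The vectors of $L$ supported on that group form a space $L_i$ of dimension at least $J+11$. At a singular point of the form $\sum_\alpha D_\alpha t_\alpha^3$ on $L_i$, the vector $(D_\alpha t_\alpha^2)$ lies in a fixed space of dimension at most $J+1$. The singular locus therefore has dimension at most $J+1$, and some ten-dimensional rational subspace of $L_i$ meets it, over $\C$, only at the origin.

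A cubic form in ten variables has a non-trivial zero over every $\Q_\ell$ \cite{Lewis} and over $\R$, and by construction this zero is non-singular. Choosing one in each group gives a zero of the whole system. Its Jacobian has rank $W$, because varying the $i$-th group moves the cubic anomaly along $v_i^{\otimes3}$. Over $\R$, this shows that the regular region is non-empty. Over the $\Q_\ell$, it verifies the remaining hypothesis of Birch's theorem.

Now take any point of the regular region. Move its labels to a nearby rational point of $Y_m$, using Theorem 2, and restore \cref{eq:abelian} by a small change in the charges. The new point is still regular, so the $J+1$ vectors above are independent. With these labels fixed, the nearby real charges form a manifold of dimension $K(m-J-1)-W>Km/2$. In a non-chiral representation, the non-zero charges come in opposite pairs, which confines them to finitely many linear subspaces of dimension at most $Km/2$. We move slightly along the manifold to avoid these subspaces, and apply Birch's theorem. \qed

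\subsection{Proof of Theorem 4}
Put $l=\lfloor n/2\rfloor$. A self-dual irrep has $l$ independent labels and a dual pair has $n-1\leq2l$, so there are $O(B^{ml})$ non-chiral representations. It suffices to find $\gg B^{ml+1}$ anomaly-free ones. We may count ordered lists of summands, which changes the number by a factor of at most $m!$. We use the standard consequence of the Cauchy--Schwarz inequality that, if $N$ objects take at most $M$ values, then at least $N^2/M$ ordered pairs of them take equal values.

Suppose first that $m\geq n+6$, and let $m'=\lfloor m/2\rfloor$. There are $B^{m'(n-1)}$ lists of $m'$ irreps, and their total anomalies take $O(B^d)$ values. So $\gg B^{2m'(n-1)-d}$ pairs of lists have equal anomaly. The sum of the first list and the dual of the second is anomaly-free. If $m$ is odd, we add any of the $B^l$ self-dual irreps. The resulting exponent of $B$ exceeds $ml$ by
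\begin{equation}
2m'\Big\lfloor\frac{n-1}2\Big\rfloor-\frac{n(n-1)}2-3\ \geq\ \begin{cases}(5n-11)/2,&n\text{ odd},\\(5n-18)/2,&n\text{ even},\end{cases}
\end{equation}
which is at least one for $n\geq3$.

Suppose instead that $n\geq10$. Choose $l$ disjoint intervals in $[1,B/2]$, each of length $\gg B$, and take integers $x_1>\dots>x_l$, one from each. The pair $(\sum x_j,\sum x_j^3)$ takes $O(B^4)$ values, so $\gg B^{2l-4}$ pairs $(x,x')$ give equal values. For each of them,
\begin{equation}
\sigma=n\,(x_1,\dots,x_l,-x'_l,\dots,-x'_1),
\end{equation}
with a zero inserted in the middle if $n$ is odd, defines an anomaly-free irrep with labels at most $B$. Direct sums of these give $\gg B^{m(2l-4)}$ representations, and $2l-4\geq l+1$ because $l\geq5$. \qed

\section{Few summands}
Theorem 2 leaves open the range $2\leq m<m_0$, which includes the $\overline{\mathbf5}\oplus\mathbf{10}$ of $\su_5$. There are reasons to think that density fails in part of this range, though we have no proof. For $\su_3$ and $m=2$, the binary form in \cref{eq:su3} has six distinct linear factors, so \cref{eq:main} defines a smooth sextic surface. This is of general type, and the Bombieri--Lang conjecture \cite{Lang} predicts that its rational points lie on finitely many curves.

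For general $n$, there are $B^{m(n-1)}$ lists of labels up to $B$, and their anomalies have size $B^d$. If those anomalies were spread at random, we would expect solutions away from special subvarieties to be abundant only when $m(n-1)>d$, that is, when
\begin{equation}
m>\frac n2+\frac3{n-1}.
\end{equation}
The extra logarithm in \cref{eq:sun} comes from the length of the ladders, just as it does in the classical treatment of Waring's problem, and we do not know how to remove it. Nor does our argument give a parameterization, or representations small enough for phenomenology. It would be interesting to know the smallest $m$ at which density sets in, even for $\su_3$.

\end{document}
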